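\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RE}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Scattering for anharmonic Lamb models]{Lax-Phillips scattering for anharmonic generalized Lamb models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertini, Noja and Posilicano constructed translation representations for a semi-infinite string coupled to finitely many harmonic oscillators. We extend their theorem to confining anharmonic potentials and to all data of finite energy. The nonlinear flow is topologically conjugate to the translations of $L^2(\RE)$ if and only if the energy is bounded below and the ground state is the only radiationless motion. A smooth conjugacy exists if and only if, in addition, the Hessian at the ground state is invertible and has the coupling vector as a cyclic vector. For analytic potentials the incoming and outgoing waves remain global coordinates even when this Hessian is singular. At any isolated equilibrium with cyclic coupling, asymptotic completeness holds if and only if the local degree of the force is nonzero; it was previously known at hyperbolic equilibria of the standard Lamb system. We also construct the scattering operator for potentials with several wells, and the nonlinear Lax-Phillips semigroup.
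\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the scattering theory of a semi-infinite string whose end interacts with $n$ nonlinear oscillators. The equations of motion are
\begin{equation}\label{model}
\begin{split}
&\ddot\phi(t,x)=\phi''(t,x)\,,\qquad x>0\,,\\
&\ddot y(t)=-\nabla V(y(t))+w\,\phi'(t,0_+)\,,\\
&\theta\phi'(t,0_+)+\phi(t,0_+)=\langle w,y(t)\rangle\,,
\end{split}
\end{equation}
where $w\in\RE^n\setminus\{0\}$ and $\theta\in\RE$. Our only standing assumption is
$$
V\in C^\infty(\RE^n)\,,\qquad V(y)\to+\infty\quad\text{as }|y|\to\infty\,.
$$
The energy is bounded below exactly when $\theta\le0$. We write $U^t$ for the flow on the energy space $\HH$, and $T^t\psi(x)=\psi(x-t)$ for the translations of $L^2(\RE)$.

One harmonic oscillator with $\theta=0$ is the model of Lamb \cite{L}. The family \eqref{model} was introduced by Bertini, Noja and Posilicano \cite{BNP}. They proved that the anharmonic flow exists, and developed the scattering theory of Lax and Phillips \cite{LP} for $V(y)=\frac12\langle Ky,y\rangle$. Their hypotheses are that $w$ is cyclic for $K$ and that there is no point spectrum, that is, $K>0$ and $\theta\le0$. Their main result is that the maps $R^-$ and $R^+$, which assign to a state its incoming and its outgoing wave, are unitary and transform $U^t$ into $T^t$.

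The nonlinear theory has been developed for the standard Lamb system, in which $\theta=0$ and every coordinate of the oscillator is attached to a string. Komech \cite{K} proved relaxation to equilibria, and Komech and Merzon \cite{KM1} obtained scattering asymptotics. They then proved asymptotic completeness at \emph{hyperbolic} equilibria \cite{KM2,KM3,KM4}: every asymptotic wave is realized by some solution tending to the equilibrium. They also gave degenerate equilibria at which this fails. These are surjectivity statements, and they do not cover several oscillators damped through a single string. Relaxation in related models is studied in \cite{T,D}, and a Lax-Phillips structure is used for nonlinear systems at positive temperature in \cite{JP}.

We determine exactly when the nonlinear flow has a translation representation. A \emph{bound state} is a motion during which the string is flat and at rest. Let $q$ be an equilibrium at a global minimum $y_q$ of $V$. The counterpart of the absence of point spectrum is the condition
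\begin{equation}\label{P}
\theta\le0\quad\text{and $q$ is the only bound state.}\tag{P}
\end{equation}
Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item $U^t$ is conjugate to $T^t$ by a homeomorphism if and only if \eqref{P} holds. The maps $R^\pm$ are then uniform limits of such conjugacies.
\item $U^t$ is conjugate to $T^t$ by a diffeomorphism if and only if \eqref{P} holds, $V''(y_q)>0$, and $w$ is cyclic for $V''(y_q)$. The maps $R^\pm$ are then diffeomorphisms.
\item If \eqref{P} holds, $w$ is cyclic and $V$ is analytic, then $R^\pm$ are homeomorphisms even when $V''(y_q)$ is singular.
\end{itemize}
There is no restriction on the size of the data or of the nonlinearity. For quadratic $V$ the second statement gives back the theorem of \cite{BNP}.

In Section 2 we reduce \eqref{model} to a forced ordinary differential equation, and Section 3 contains examples. In Section 4 we show that for $\theta\le0$ the maps $R^\pm$ are onto for every potential, and we compute the cohomology of their fibres (Theorem \ref{fibres}). We also replace the hyperbolicity assumed by Komech and Merzon with the nonvanishing of a critical group (Theorem \ref{conley}). Section 5 contains the main estimate, which compares two solutions near a possibly degenerate equilibrium.

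Section 6 contains the main theorem and its counterparts when \eqref{P} fails. For every $\theta$, completeness at an isolated equilibrium with cyclic $w$ holds if and only if the local degree of $\nabla V$ is nonzero. For analytic $V$ the states which tend to it then form a copy of $L^2(\RE)\times\RE^\iota$ on which the flow is linear (Theorem \ref{local}). This gives a scattering operator for potentials with several wells (Theorem \ref{wells}), in particular for generic potentials and for analytic chains. Section 7 describes the Lax-Phillips semigroup.

One point is left open. Examples \ref{noncyclic} and \ref{flat} show that $R^\pm$ may fail to be injective under \eqref{P} if $w$ is not cyclic or if the minimum is infinitely flat. We do not know whether injectivity fails in \emph{every} noncyclic case.

\section{The Hamiltonian flow and its reduction}

All functions are real. The space $\HH$ consists of the quadruples $\Psi=(\phi,y,\dot\phi,\dot y)$ with $\phi',\dot\phi\in L^2(\RE_+)$ and $y,\dot y\in\RE^n$, subject to $\phi(0_+)=\langle w,y\rangle$ if $\theta=0$. For $x>0$ put
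$$
f(x)=\tfrac12(\dot\phi+\phi')(x)\,,\qquad g(-x)=\tfrac12(\dot\phi-\phi')(x)\,.
$$
Put $v=\dot y$. Let $z=(y,v)$ if $\theta=0$, and otherwise let
$$
z=(y,v,u)\,,\qquad u=\theta^{-1}\big(\langle w,y\rangle-\phi(0_+)\big)\,.
$$
Thus $z\in\RE^d$ with $d=2n$ or $2n+1$; terms containing $u$ are omitted when $\theta=0$. The coordinates $(g,z,f)$ identify $\HH$ with the Hilbert space
$$
L^2(\RE_-)\oplus\RE^d\oplus L^2(\RE_+)\,,
$$
a splitting familiar in systems theory (see \cite{SW}). We identify $z\in\RE^d$ with the state $(0,z,0)$. The Hamiltonian of \cite{BNP} becomes
$$
H=\|g\|_2^2+E(z)+\|f\|_2^2\,,\qquad E(z)=\tfrac12|v|^2+V(y)-\tfrac\theta2u^2\,.
$$

By d'Alembert's formula $f$ and $g$ extend to $\RE$ in such a way that $\dot\phi=f(t+x)+g(t-x)$ and $\phi'=f(t+x)-g(t-x)$. The last two equations in \eqref{model} then read
\begin{equation}\label{port}
\dot z=J\nabla E(z)+(f-\sigma g)\,b\,,\qquad f+\sigma g=\langle b,\nabla E(z)\rangle\,.
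\end{equation}
For $\theta=0$ we have set $\sigma=1$, $b=(0,w)$ and $J(\pi_1,\pi_2)=(\pi_2,-\pi_1)$. For $\theta\ne0$ we have set $\sigma=-1$, $b=(0,0,-1/\theta)$ and
$$
J(\pi_1,\pi_2,\pi_3)=\big(\pi_2,\,-\pi_1-\theta^{-1}\pi_3w,\,\theta^{-1}\langle w,\pi_2\rangle\big)\,.
$$
In both cases $J$ is skew-symmetric. Eliminating $g$ gives the \emph{reduced equation}
\begin{equation}\label{red}
\dot z=F(z)+2fb\,,\qquad F:=(J-bb^*)\nabla E\,.
\end{equation}
The matrix $J-bb^*$ is invertible, since a vector $\pi$ in its kernel satisfies $\langle b,\pi\rangle=0$ and $J\pi=0$. From \eqref{port} we also get
\begin{equation}\label{balance}
\frac{d}{dt}E(z)=f^2-g^2\,.
\end{equation}

\begin{lemma}\label{flow}
For $f\in L^2_{loc}(\RE)$ the solutions of \eqref{red} are global. If $f_j\to f$ weakly in $L^2_{loc}$ and $z_j(t_0)\to z(t_0)$, then $z_j\to z$ locally uniformly. The same holds for the equation obtained by eliminating $f$ from \eqref{port}.
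\end{lemma}

\begin{proof}
The proper function $\tilde E=\frac12|v|^2+V-\min V+\frac{|\theta|}2u^2$ satisfies $|d\tilde E/dt|\le C(\tilde E+f^2)$, and likewise with $g$ in place of $f$. The assertions follow from Gronwall's lemma, the Arzel\`a-Ascoli theorem and uniqueness.
\end{proof}

Given $\Psi\in\HH$, we solve \eqref{port} forward with $f|_{\RE_+}$ prescribed and backward with $g|_{\RE_-}$ prescribed. States thus correspond bijectively to solutions of \eqref{port} on $\RE$ with $f\in L^2(\RE_+)$ and $g\in L^2(\RE_-)$. The flow
$$
U^t\Psi=\big(g(t+\cdot)|_{\RE_-},\,z(t),\,f(t+\cdot)|_{\RE_+}\big)
$$
is jointly continuous, and for every $t$
\begin{equation}\label{energy}
H(\Psi)=\int_{-\infty}^tg^2+E(z(t))+\int_t^\infty f^2\,.
\end{equation}
As in \cite{BNP} we put
$$
R^-\Psi(x):=f(-x)\,,\qquad R^+\Psi(x):=g(-x)\,,\qquad x\in\RE\,,
$$
so that $R^\pm U^t=T^tR^\pm$. If $\theta\le0$, then \eqref{energy} shows that $z$ is bounded and $R^\pm\Psi\in L^2(\RE)$. Reversing all velocities reverses the flow and replaces $f(t),g(t)$ by $-g(-t),-f(-t)$. It is therefore enough to prove statements about $R^\pm$ for one sign.

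A \emph{bound state} is a state with $f=g=0$ on $\RE$. Equivalently $u=0$, $\ddot y=-\nabla V(y)$, and $\phi=\langle w,y\rangle$ is constant. Its orbit is a bounded subset of $\RE^d$. The \emph{equilibria} are the critical points $q=(y_q,0,0)$ of $E$; they are bound states.

\begin{lemma}\label{limit}
Let $f\in L^2(\RE_\pm)$, and let $z$ be a solution of \eqref{red} bounded on $\RE_\pm$. Then $g\in L^2(\RE_\pm)$, and the limit set of $z(t)$ as $t\to\pm\infty$ is a connected union of orbits of bound states.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{balance}. Let $t_j\to\pm\infty$ and $z(t_j)\to z_*$. Since $f(t_j+\cdot)$ and $g(t_j+\cdot)$ tend to zero in $L^2_{loc}$, the curves $z(t_j+\cdot)$ converge to a solution of \eqref{port} through $z_*$ with $f=g=0$. The limit set of a bounded curve is connected.
\end{proof}

For an equilibrium $q$ we define
$$
\WW_q^\pm:=\{\Psi\in\HH\,:\,z(t)\to q\text{ as }t\to\pm\infty\}\,.
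$$
These are the states which approach, in the norm of $\HH$, the sum of $q$ and a free wave. By \eqref{energy},
\begin{equation}\label{isom}
H(\Psi)=E(q)+\|R^\pm\Psi\|_2^2\,,\qquad\Psi\in\WW^\pm_q\,.
\end{equation}
The model is \emph{asymptotically complete at $q$} if $R^\pm\WW_q^\pm=L^2(\RE)$.

\begin{lemma}\label{top}
The map $\Psi\mapsto(f,z(0))$ is a homeomorphism of $\WW_q^-$ onto the set of pairs in $L^2(\RE)\times\RE^d$ for which the solution of \eqref{red} tends to $q$ at $-\infty$.
\end{lemma}

\begin{proof}
It is a bijection by Lemma \ref{limit}. If $\Psi_j\to\Psi$, then $f_j\to f$ in $L^2_{loc}$, and the norms converge by \eqref{isom}. Hence $f_j\to f$ in $L^2(\RE)$. Conversely, if $(f_j,z_j(0))\to(f,z(0))$, then $g_j\to g$ in $L^2_{loc}$. The norms in $L^2(\RE_-)$ converge as well, because
$\int_{-\infty}^0g_j^2=E(q)-E(z_j(0))+\int_{-\infty}^0f_j^2$.
\end{proof}

At an equilibrium $q$ we write
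$$
K=V''(y_q)\,,\qquad M=E''(q)\,,\qquad\Lambda=DF(q)=(J-bb^*)M\,.
$$
Eliminating $v$ and taking a Schur complement, one finds that $\det(\lambda-\Lambda)$ is a nonzero constant multiple of $p(-\lambda)$, where
\begin{equation}\label{poly}
p(\lambda)=\det(\lambda^2+K)\,\big(1+\theta\lambda-\lambda\langle w,(\lambda^2+K)^{-1}w\rangle\big)\,.
\end{equation}
This is the polynomial of \cite{BNP}, and its degree is $d$.

We call $q$ \emph{nondegenerate} if $K$ is invertible. We call it \emph{cyclic} if $w$ is cyclic for $K$, that is, if no eigenvector of $K$ is orthogonal to $w$. We say that $q$ is of \emph{finite type} if $|\nabla V(y)|\ge c|y-y_q|^k$ near $y_q$ for some $c,k>0$. By the \L ojasiewicz inequality, isolated critical points of analytic potentials are of finite type.

\section{Examples}

\begin{example}\label{chain} Anharmonic chains.\par
Let $w=(w_1,0,\dots,0)$ and
$$
V(y)=\sum_{j=1}^nV_j(y_j)+\sum_{j=1}^{n-1}W_j(y_j-y_{j+1})\,,\qquad W_j''>0\,.
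$$
The Hessian is a Jacobi matrix, so every equilibrium is cyclic. Along a bound state $y_1$ is constant. If $y_1,\dots,y_j$ are constant, then $\partial_jV=0$, and this equation determines $y_{j+1}$. Hence all bound states are equilibria, and \eqref{P} says that $\theta\le0$ and $V$ has a single critical point.

If $V$ is analytic, all equilibria are isolated, hence of finite type. Indeed, $\partial_1V=\dots=\partial_{n-1}V=0$ defines an analytic curve on which $y_1$ is a local coordinate, so no component of it is compact. If a critical point were not isolated, $\nabla V$ would vanish on a whole component, which would then lie in a compact level set of $V$.
\end{example}

\begin{example}\label{generic} Generic potentials.\par
Fix $w$. For a residual set of potentials in the Whitney topology, every bound state is a nondegenerate cyclic equilibrium. To see this, note that $\langle w,\nabla V(y)\rangle\equiv0$ along a bound state, and that a nonconstant one has $v\ne0$ at some time. The $j$-th time derivative of this identity expresses $D^{j+1}V(y)[w,v,\dots,v]$ as a polynomial in $v$ and in lower derivatives of $V$. For $j=0,\dots,2n$ these are $2n+1$ independent conditions on the jet of $V$. The jets which satisfy them for some $v\neq0$ form a semialgebraic set of codimension at least $n+1$. So do the jets of degenerate or noncyclic critical points. By Thom's transversality theorem a generic $V$ avoids these sets.
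\end{example}

In the next two examples $\theta=0$ and \eqref{P} holds, but $R^-$ is not injective.

\begin{example}\label{noncyclic} A mode which is coupled only nonlinearly.\par
Let $n=2$, $w=(1,0)$ and $V=\frac12(y_1+y_2^2)^2+\frac12y_2^2$. The origin is nondegenerate but not cyclic. From \eqref{port},
\begin{equation}\label{ex}
\dot y_1=f+g\,,\qquad \ddot y_1+y_1+y_2^2=f-g\,.
\end{equation}
A bound state is therefore constant, and so it is the origin. Take any state with $y_2(0)\ne0$, and let $f$ be its incoming wave. The stable linear equation $\ddot y_1+\dot y_1+y_1=2f$ has a bounded solution, which gives a second state with the same $f$ and with $y_2\equiv0$. Since $y_1\to0$ at $-\infty$, \eqref{ex} shows that $f$ and $g$ determine $y_2^2$. The two outgoing waves are thus different, and there is no single-valued scattering operator.
\end{example}

\begin{example}\label{flat} A flat minimum.\par
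Let $n=1$ and $w=1$, so that $\ddot y+\dot y+V'(y)=2f$. Put $a_k=4^{-k}$ and $c_k=e^{-k^2}$. Choose $V'$ smooth, odd, positive for $y>0$, and such that for large $k$
$$
V'(a_k)=2c_k\,,\qquad V'=c_k\ \text{ on }[\tfrac98a_k,3a_k]\,,\qquad V'\le2c_k\ \text{ on }[0,3a_k]\,.
$$
For two solutions $y$ and $y+e$ with the same $f$, the quantity $m=e+\dot e$ satisfies $\dot m=V'(y)-V'(y+e)$. Suppose that at some time
\begin{equation}\label{stage}
y=a_k\,,\quad\dot y=0\,,\quad|m-a_k/4|\le2c_k\,,\quad|\dot e|\le2c_k\,.
\end{equation}
First apply $f=c_k$ until $m=a_k$. Meanwhile $y=a_k$ and $\dot m=c_k$, so this step contributes at most $a_kc_k$ to $\int f^2$. Next move $y$ monotonically to rest at $a_{k-1}$ in unit time, with $f=O(a_k)$. During this step $|\dot m|,|\dot e|\le2c_{k-1}$. We arrive at \eqref{stage} with $k-1$ in place of $k$.

Run these steps from an index $k_1$ down to a fixed large $k_0$, ending at time $0$, and let $k_1\to\infty$. The forcing terms, extended by zero, are bounded in $L^2$. By Lemma \ref{flow}, a subsequence yields $f\in L^2(\RE)$ and two bounded solutions with $m(0)\ne0$.
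\end{example}

\section{Asymptotic completeness}

For $f\in L^2(\RE)$ and $c\in\RE$, let $Y_c(f)\subset\RE^d$ be the set of values $z(0)$ of the states with incoming wave $f$ and energy $H\le c+\|f\|_2^2$.

\begin{theorem}\label{fibres}
Let $\theta\le0$. Then $Y_c(f)$ is compact and has the same \v Cech cohomology as $\{V\le c\}$. In particular $R^\pm\HH=L^2(\RE)$.
\end{theorem}

\begin{proof}
Let $\Phi(t,\tau)$ be the evolution maps of \eqref{red}; they are homeomorphisms of $\RE^d$. Put $I(t)=\int_{-\infty}^tf^2$ and $Q_t=\{E\le c+I(t)\}$. By \eqref{balance}, $E(z(t))-I(t)$ is nonincreasing. It is bounded above exactly when the solution defines a state, and then its limit at $-\infty$ is $H-\|f\|_2^2$. Hence
\begin{equation}\label{nested}
Y_c(f)=\bigcap_{t\le0}\Phi(0,t)Q_t\,,
\end{equation}
a nested intersection of compact sets. For $\tau<t$, the inclusion between the corresponding sets in \eqref{nested} is equivalent to $\Phi(t,\tau):Q_\tau\to Q_t$. This map is homotopic to the inclusion $Q_\tau\subset Q_t$ through the maps $\Phi(t',\tau)$, $\tau\le t'\le t$. By the continuity of \v Cech cohomology,
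$$
\check H^*(Y_c(f))\simeq\varinjlim\check H^*(Q_t)\simeq\check H^*(\{E\le c\})\,.
$$
Finally, $\{E\le c\}$ deformation retracts onto $\{V\le c\}$.
\end{proof}

To prescribe the limit as well, we use the critical groups of an isolated critical point. These are
$$
C_j(V,y_q):=H_j(Q,Q\setminus\{y_q\})\,,
$$
where $Q$ is the intersection of $\{V\le V(y_q)\}$ with a small ball around $y_q$. We recall the following facts from \cite{Ch,Co,Ry}. The critical groups are the homology of the Conley index of $y_q$ for the field $-\nabla V$, and their Euler characteristic is the local degree $\deg(\nabla V,y_q)$. One has $C_0\ne0$ exactly at local minima. At a nondegenerate point, $C_j\ne0$ exactly when $j$ is the Morse index. The Conley index is trivial for the empty set, is multiplicative for product flows, and is constant along a family of flows with a common isolating neighbourhood. In particular $C_*(E,q)$ equals $C_*(V,y_q)$, shifted by one if $\theta>0$.

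The substitution
$$
\xi:=z-\kappa b\,,\qquad\kappa(t):=2\int_{-\infty}^te^{\tau-t}f(\tau)\,d\tau
$$
turns \eqref{red} into an equation with continuous coefficients,
\begin{equation}\label{xi}
\dot\xi=F(\xi+\kappa b)+\kappa b\,.
\end{equation}
For $f\in L^2(\RE)$ we have $\kappa(t)^2\le2\int_{-\infty}^tf^2$, and $\kappa\to0$ at $\pm\infty$. The use of the Conley index to find bounded solutions of nonautonomous equations is an established method; see \cite{W,Ja}.

\begin{theorem}\label{conley}
Let $\theta\in\RE$. Suppose that a closed ball $N$ centred at an equilibrium $q$ contains the orbit of no other bound state, and that $C_*(V,y_q)\ne0$. Then the model is asymptotically complete at $q$.
\end{theorem}

\begin{proof}
Along the field $(1-\lambda)F-\lambda\nabla E$, $0\le\lambda\le1$, we have
$$
\dot E=-(1-\lambda)\langle b,\nabla E\rangle^2-\lambda|\nabla E|^2\,.
$$
A complete orbit in $N$ tends to $q$ in both time directions, by Lemma \ref{limit} if $\lambda=0$ and by LaSalle's principle otherwise. So $E$ is constant on it. It is then a bound state, and hence equals $q$. Thus $N$ isolates $\{q\}$ for all $\lambda$, and the Conley index of $q$ for $F$ has homology $C_*(E,q)\ne0$.

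Let $r$ be the radius of $N$. There is $\delta>0$ such that every curve $\xi:\RE\to N$ with $|\dot\xi-F(\xi)|\le\delta$ satisfies $|\xi-q|\le r/2$. Otherwise a limit of translated curves would be a complete orbit of $F$ in $N$ different from $q$. Choose $\ep>0$ so that $|\kappa|\le\ep$ implies $|\kappa b|\le r/2$ and $|F(\xi+\kappa b)+\kappa b-F(\xi)|\le\delta$ on $N$.

Let $\kappa_0$ be a smooth periodic function with $|\kappa_0|\le\ep$. Consider on $\RE^d\times S^1$ the systems
$$
\dot\xi=F(\xi+\lambda\kappa_0(\vartheta)b)+\lambda\kappa_0(\vartheta)b\,,\qquad\dot\vartheta=1\,,\qquad0\le\lambda\le1\,.
$$
The set $N\times S^1$ is isolating for all of them. At $\lambda=0$ the index has homology $C_*(E,q)\otimes H_*(S^1)\ne0$. So at $\lambda=1$ there is a complete solution with $|\xi-q|\le r/2$.

Now let $f\in L^2(\RE)$, and choose $t_0$ with $|\kappa|\le\ep$ on $(-\infty,t_0]$. Approximate $\kappa$ locally uniformly on this half-line by functions $\kappa_0$ as above. In the limit we get a solution of \eqref{xi} with $|\xi-q|\le r/2$ for $t\le t_0$. Then $z(t)\in N$ for $t\le t_0$, so $z\to q$ by Lemma \ref{limit}. Lemmas \ref{flow} and \ref{top} give the required state.
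\end{proof}

\begin{remark}
This proof uses only the form of \eqref{port}, global existence, and $E\in C^2$. It is unchanged if $b$ is a matrix and $f,g$ are vector valued. The reduced equations of \cite{KM2,KM3,KM4} are of this form, and all their bound states are equilibria. For those systems too, hyperbolicity can thus be replaced by the condition that the critical point is isolated and $C_*\ne0$. This includes all isolated critical points which are local minima or maxima, or which have nonzero degree.
\end{remark}

\section{The reduced equation near a cyclic equilibrium}

In this section $\theta\in\RE$, and $q$ is a cyclic equilibrium which is an isolated critical point. We use the Hautus test and the pole-shifting theorem \cite{So}: if no complex eigenvector of a real matrix $A$ is orthogonal to $b$, then $b$ is cyclic for $A^*$, and there is a vector $b_1$ such that $A-b_1b^*$ has its spectrum in the open left half-plane.

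\begin{lemma}\label{linear}
No eigenvector of $MJ$ is orthogonal to $b$, and $b$ is cyclic for $\Lambda$. If $q$ is nondegenerate, $\Lambda$ has no eigenvalue on the imaginary axis. Otherwise $0$ is the only such eigenvalue, it is algebraically simple, and $b\notin\operatorname{Ran}\Lambda$.
\end{lemma}

\begin{proof}
Let $MJ\pi=\lambda\pi$ and $\langle b,\pi\rangle=0$. For either form of $J$ this gives $\pi_1=-\lambda\pi_2$, $K\pi_2=-\lambda^2\pi_2$ and $\langle w,\pi_2\rangle=0$, together with $\pi_3=0$ if $\theta\ne0$. Since $q$ is cyclic, $\pi=0$. As $\Lambda^*=-MJ$ on $b^\perp$, the vector $b$ is cyclic for $\Lambda$. In particular $b\notin\operatorname{Ran}\Lambda$ if $\Lambda$ is singular.

Let $\Lambda e=i\omega e$ with $\omega$ real, and put $\pi=Me$. Then $0=\operatorname{Re}\langle\pi,\Lambda e\rangle=-|\langle b,\pi\rangle|^2$, so $MJ\pi=i\omega\pi$. Hence $\pi=0$ and $\Lambda e=0$. Moreover $\ker\Lambda=\ker M\simeq\ker K$ has dimension at most one. Finally, if $\Lambda^2e=0$, then $M\Lambda e=0$. With $\pi=Me$ we again get $\langle\pi,\Lambda e\rangle=0$, then $\langle b,\pi\rangle=0$ and $MJ\pi=0$. So $\pi=0$ and $\Lambda e=0$.
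\end{proof}

\begin{lemma}\label{obs}
There are a closed ball $N_0$ around $q$ and a constant $C$ such that every solution of \eqref{port} lying in $N_0$ on an interval $[t_0,t_1]$ satisfies
$$
|\nabla E(z(t_1))|^2+\int_{t_0}^{t_1}|\nabla E(z)|^2\le C|\nabla E(z(t_0))|^2+C\int_{t_0}^{t_1}(f^2+g^2)\,.
$$
The ball $N_0$ contains the orbit of no bound state other than $q$.
\end{lemma}

\begin{proof}
Choose $b_1$ so that $MJ-b_1b^*$ is stable, and let $G$ be a positive definite quadratic Lyapunov function for it. The vector $\pi=\nabla E(z)$ satisfies
$$
\dot\pi=\big(E''(z)J-b_1b^*\big)\pi+(f+\sigma g)\,b_1+(f-\sigma g)E''(z)b\,.
$$
For $z$ near $q$ this gives $\frac d{dt}G(\pi)\le-c|\pi|^2+C(f^2+g^2)$, and we integrate. For a bound state with orbit in $N_0$, the function $G(\pi)$ is bounded on $\RE$ and satisfies $\dot G\le-c'G$, so $\pi\equiv0$. It remains to take $N_0$ so small that it contains no other critical point.
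\end{proof}

Write $\operatorname{Ran}\Lambda=X^+\oplus X^-$, where $X^+$ and $X^-$ are the unstable and the stable subspace of $\Lambda$. At a degenerate equilibrium we use coordinates adapted to the curve of rest points under constant forcing.

\begin{lemma}\label{normal}
Let $q$ be degenerate. There are smooth coordinates $\zeta=(s,\eta)\in\RE\times\operatorname{Ran}\Lambda$ centred at $q$, and a smooth function $h$ with $h(0)=h'(0)=0$, such that \eqref{red} becomes
\begin{equation}\label{nf}
\dot s=(1+a_1\eta)\varphi+a_2(\eta,\eta)\,,\qquad\dot\eta=a_3\eta+a_4\varphi\,,\qquad\varphi:=f-h(s)\,.
\end{equation}
The linear form $a_1$, the bilinear form $a_2$, the matrix $a_3$ and the vector $a_4$ depend smoothly on $\zeta$, and $a_3(0)=\Lambda$. Near $q$,
\begin{equation}\label{size}
c|\nabla E|\le|h(s)|+|\eta|\le C|\nabla E|\,.
\end{equation}
The function $h$ changes sign at $0$ if and only if $\deg(\nabla V,y_q)\ne0$. If it does, and $q$ is of finite type, then $h$ is strictly monotone near $0$.
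\end{lemma}

\begin{proof}
By Lemma \ref{linear} and the implicit function theorem, the solutions of $F(z)+2hb=0$ near $(q,0)$ form a smooth curve $(\Gamma(s),h(s))$, with $0\ne\Gamma'(0)\in\ker\Lambda$ and $h'(0)=0$. Let $\ell(s)$ be the left eigenvector of $DF(\Gamma(s))$ for the simple eigenvalue near $0$, normalized by $2\ell(s)b=1$. Since $\ell(0)\Gamma'(0)\ne0$, we can choose the parameter so that $\ell(s)\Gamma'(s)=1$. Define the coordinates by
$$
z=\Gamma(s)+\eta-(\ell(s)\eta)\,\Gamma'(s)\,.
$$
Then $\ell(s)(z-\Gamma(s))=0$, and $ds=\ell(s)+O(|\eta|)$.

Write \eqref{red} as $\dot z=F_0(z)+2\varphi b$, where
$$
F_0(z)=F(z)+2h(s)b=DF(\Gamma(s))(z-\Gamma(s))+O(|\eta|^2)\,.
$$
We have $ds(2b)=1+O(|\eta|)$. Because $\ell(s)$ is a left eigenvector, we also have $ds(F_0)=O(|\eta|^2)$. Taylor's formula now gives \eqref{nf}.

Setting $f=0$, we see that in these coordinates
$$
F=\big(-h,\ \Lambda\eta-a_4(0)h\big)+o(|h|+|\eta|)\,.
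$$
This proves \eqref{size}. It also shows that $F$ has the same local degree as $(-h(s),\Lambda\eta)$, which is nonzero exactly when $h$ changes sign. As $J-bb^*$ is invertible, this degree is $\pm\deg(\nabla V,y_q)$. If $q$ is of finite type, \eqref{size} gives $|h(s)|\ge c|s|^k$. Thus $h$ vanishes to finite order, and this order is odd if $h$ changes sign.
\end{proof}

If $q$ is nondegenerate we put $\zeta=\eta=z-q$ and $h=0$, and we omit $s$. The second equation in \eqref{nf} and the bounds \eqref{size} remain valid.

Suppose now that $q$ is nondegenerate or that $h$ is strictly monotone. Let $\eta^\pm$ be the components of $\eta$ in $X^\pm$. We split $\zeta=(\zeta^+,\zeta^-)$ by placing $\eta^\pm$ in $\zeta^\pm$, and by placing $s$ in $\zeta^-$ if $h$ increases and in $\zeta^+$ if $h$ decreases. The next estimate is uniform in the length of the time interval, although there is no exponential dichotomy in the variable $s$.

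\begin{lemma}\label{two}
There are $\ep,C>0$ with the following property. Let $\|f\|_2\le\ep$, and let $\xi_1,\xi_2$ be solutions of \eqref{xi} with $|\xi_i-q|\le\ep$ on $[t_0,t_1]$. Then $\Delta=\zeta(\xi_1)-\zeta(\xi_2)$ satisfies
$$
\sup_{[t_0,t_1]}|\Delta|\le C\big(|\Delta^-(t_0)|+|\Delta^+(t_1)|\big)\,.
$$
\end{lemma}

\begin{proof}
Norms are taken on $[t_0,t_1]$, and constants depend neither on this interval nor on $\ep$. Since $z_1-z_2=\xi_1-\xi_2$ and $|z_i-q|\le C\ep$, we have $\zeta(z_1)-\zeta(z_2)=\Delta+O(\ep|\Delta|)$. It is thus enough to prove the estimate for $(s_i,\eta_i)=\zeta(z_i)$. Put
$$
m=s_1-s_2\,,\quad e=\eta_1-\eta_2\,,\quad k=h(s_1)-h(s_2)\,,\quad\gamma=\sum_{i=1,2}(|\eta_i|+|\varphi_i|)\,.
$$
Let $\beta$ be the sum of the two boundary terms for $(m,e)$, and let
$$
\mu=\|m\|_\infty+\|k\|_1+\|e\|_\infty+\|e\|_2\,.
$$

By \eqref{balance}, $\|g_i\|_2\le C\ep$. Lemma \ref{obs} and \eqref{size} then give $\|\gamma\|_2\le C\ep$. Since $h'(0)=0$, we have $|k|\le C\ep|m|$, and so
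$$
\|k\|_2\le(\|k\|_\infty\|k\|_1)^{1/2}\le C\sqrt\ep\,\mu\,.
$$
Subtracting the equations \eqref{nf} and using $\varphi_1-\varphi_2=-k$, we obtain
\begin{align}
|\dot m+k|&\le C\big(\ep|k|+\gamma|e|+\gamma^2|m|\big)\,,\label{dm}\\
|\dot e-\Lambda e|&\le C\big(\ep|e|+|k|+\gamma|m|+\gamma|e|\big)\,.\label{de}
\end{align}

The right side of \eqref{dm} has integral at most $C\ep\mu$. If $h$ increases, then $k\operatorname{sgn}m=|k|$, and integration of $\frac d{dt}|m|$ gives
$$
|m(t)|+\int_{t_0}^t|k|\le|m(t_0)|+C\ep\mu\,.
$$
If $h$ decreases we integrate backward from $t_1$ instead. In both cases
$$
\|m\|_\infty+\|k\|_1\le2\beta+C\ep\mu\,.
$$
The right side of \eqref{de} has $L^2$ norm at most $C\sqrt\ep\,\mu$. Duhamel's formula, used from $t_0$ on $X^-$ and from $t_1$ on $X^+$, yields
$$
\|e\|_\infty+\|e\|_2\le C\beta+C\sqrt\ep\,\mu\,.
$$
Hence $\mu\le C\beta$ for small $\ep$. In the nondegenerate case the same argument applies with $m=k=0$.
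\end{proof}

\section{Lax-Phillips scattering}

We first describe the states which tend to a given equilibrium.

\begin{theorem}\label{local}
Let $\theta\in\RE$, and let $q$ be a cyclic equilibrium which is an isolated critical point.

\noindent{\rm 1.} The model is asymptotically complete at $q$ if and only if $\deg(\nabla V,y_q)\ne0$. If the degree is zero, $R^\pm\WW_q^\pm$ is dense and meagre in $L^2(\RE)$.

\noindent{\rm 2.} If the degree is nonzero and $q$ is of finite type, there are homeomorphisms
$$
(R^\pm,\rho^\pm):\WW_q^\pm\to L^2(\RE)\times\RE^\iota
$$
which transform $U^t$ into $T^t\times e^{\mp t}$. Here $\iota$ is the only integer with $C_\iota(E,q)\ne0$. In particular, $R^\pm:\WW_q^\pm\to L^2(\RE)$ is a homeomorphism if and only if $\theta\le0$ and $y_q$ is a local minimum of $V$.
\end{theorem}

\begin{proof}
1. If the degree is nonzero, then $C_*(V,y_q)\ne0$, and Theorem \ref{conley} applies by Lemma \ref{obs}.

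Let the degree be zero. Then $q$ is degenerate and $h$ has a constant sign, say $h\ge0$. For $\Psi\in\WW_q^-$, Lemma \ref{obs} and \eqref{size} show that $\eta$ and $\varphi$ are square integrable on some half-line $(-\infty,t_0]$. Integrating the first equation in \eqref{nf}, we get
$$
\int_t^{t_0}f=\int_t^{t_0}h(s)+O(1)\,,\qquad t\to-\infty\,.
$$
So $f$ belongs to one of the closed sets $\{f:\int_t^0f\ge-j\text{ for all }t<0\}$, $j\in\mathbb N$. These sets have empty interior, since they miss the dense set of functions $f_0-c(1+|t|)^{-1}$ with $f_0$ compactly supported and $c>0$. The range is therefore meagre. It is dense because every $f$ vanishing near $-\infty$ is attained, with $z=q$ there.

\smallskip
2. We use Wa\.zewski's retract argument, and then linearize by means of exit times.

\emph{An isolating block.} Choose Euclidean norms on $X^\pm$ for which $\pm\langle\Lambda\eta^\pm,\eta^\pm\rangle\ge c|\eta^\pm|^2$. Put
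$$
N=\{|h(s)|\le r,\ |\eta^+|\le Lr,\ |\eta^-|\le Lr\}\,.
$$
In the coordinates $(\zeta^+,\zeta^-)$ this is a product $D^+\times D^-$ of compact convex neighbourhoods of $0$. Along the field $F$ we have in $N$, as $r\to0$,
$$
\dot s=-h(s)+O(L^2r^2)\,,\qquad|\dot\eta-\Lambda\eta|\le Cr+o(Lr)\,.
$$
Take $L$ large and then $r$ small. Then $F$ points strictly outward on the faces which make up $\partial D^+\times D^-$, and strictly inward on the other faces. The Conley index of $q$ is thus a sphere of dimension $\iota:=\dim D^+$. By the proof of Theorem \ref{conley}, its homology is $C_*(E,q)$.

Choose $\delta>0$ so that for $\|f\|_2\le\delta$ the field in \eqref{xi} crosses the faces in the same way at all times. We take $r$ and $\delta$ so small that $z\in N_0$ whenever $\xi\in N$, and that Lemma \ref{two} applies in $N$. By Lemma \ref{limit}, a solution which stays in $N$ on a half-line tends to $q$.

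\emph{Small waves.} Let $\|f\|_2\le\delta$. We claim that
\begin{itemize}
\item[(a)] for $t_1\in\RE$ and $a\in D^+$, exactly one solution of \eqref{xi} lies in $N$ on $(-\infty,t_1]$ and has $\zeta^+(\xi(t_1))=a$;
\item[(b)] exactly one solution of \eqref{xi} lies in $N$ at all times.
\end{itemize}
Uniqueness follows from Lemma \ref{two} by letting $t_0\to-\infty$, and in case (b) also $t_1\to+\infty$. For existence, start at a time $t_0<t_1$ from $(a_0,0)\in D^+\times D^-$, and stop at time $t_1$ or on leaving $N$, whichever comes first. By transversality the final value of $\zeta^+$ is a continuous function of $a_0$, equal to $a_0$ on $\partial D^+$. It therefore takes every value in $D^+$, and interior values come from solutions which have not left $N$. Letting $t_0\to-\infty$ gives (a) for interior $a$. Further limits give (a) for $a\in\partial D^+$, and (b).

For a solution tending to $q$ at $-\infty$, let $\tau\in(-\infty,+\infty]$ be the first exit time of $\xi$ from $N$. Put
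$$
\rho=e^{-\tau}\zeta^+(\xi(\tau))\quad\text{if }\tau<\infty\,,\qquad\rho=0\quad\text{if }\tau=\infty\,.
$$
The map $(\tau,a)\mapsto e^{-\tau}a$ is a homeomorphism of $\RE\times\partial D^+$ onto $\RE^\iota\setminus\{0\}$. By (a) and (b), $\rho$ is thus a bijection from the set of these solutions onto $\RE^\iota$.

\emph{Arbitrary waves.} For $f\in L^2(\RE)$ put $\tilde f(t)=f(t)$ if $\int_{-\infty}^tf^2<\delta^2$, and $\tilde f(t)=0$ otherwise. Then $\|\tilde f\|_2\le\delta$, and $f\mapsto\tilde f$ commutes with translations. This map is continuous in $L^2$ by dominated convergence, since $f=0$ almost everywhere on the set where $\int_{-\infty}^tf^2=\delta^2$.

Each solution $\xi$ for $f$ coincides near $-\infty$ with exactly one solution $\tilde\xi$ for $\tilde f$, and conversely. For $\Psi\in\WW_q^-$, let $\rho^-(\Psi)$ be the value of $\rho$ for $\tilde\xi$. Then $(R^-,\rho^-)$ is a bijection. Since $U^t$ replaces $\tau$ by $\tau-t$, we have $\rho^-(U^t\Psi)=e^t\rho^-(\Psi)$.

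\emph{Continuity.} Let $\Psi_j,\Psi\in\WW_q^-$. Suppose first that $f_j\to f$ and $\rho^-(\Psi_j)\to\rho^-(\Psi)$. Then $\tau_j\to\tau$, and the exit values of $\zeta^+$ converge if $\tau<\infty$. Choose $t_0<\inf\tau_j$ such that no truncation occurs before $t_0$. Every subsequence of $\tilde\xi_j$ has a further subsequence converging to a solution for $\tilde f$, and by (a) or (b) this solution is $\tilde\xi$. So $z_j(t_0)\to z(t_0)$, and $\Psi_j\to\Psi$ by Lemmas \ref{flow} and \ref{top}.

Suppose conversely that $\Psi_j\to\Psi$. Then $f_j\to f$ by Lemma \ref{top}. Hence $\int_{-\infty}^{t_0}(f_j^2+g_j^2)$ tends to zero as $t_0\to-\infty$, uniformly in $j$. For $t\le\min(t_0,\tau_j)$, Lemma \ref{obs} bounds $|\nabla E(z_j(t))|^2$ by a multiple of this integral, and the same bound holds for $\kappa_j(t)^2$. For a suitable $t_0$ it follows that $\xi_j(t)$ is interior to $N$ at all these times. Thus $\tau_j>t_0$ for all $j$, and $\rho^-(\Psi_j)$ is bounded. By the preceding paragraph and bijectivity, its only limit point is $\rho^-(\Psi)$.
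\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $\theta\in\RE$, and let $y_q$ be a global minimum of $V$.

\noindent{\rm 1.} There is a homeomorphism $\tilde R:\HH\to L^2(\RE)$ with $\tilde RU^t=T^t\tilde R$ if and only if \eqref{P} holds. In that case $R^\pm$ are continuous proper surjections,
$$
H(\Psi)=V(y_q)+\|R^\pm\Psi\|_2^2\qquad\text{for all }\Psi\in\HH\,,
$$
and each of $R^\pm$ is a uniform limit of such homeomorphisms.

\noindent{\rm 2.} If \eqref{P} holds and $q$ is cyclic and of finite type, then $R^\pm$ are homeomorphisms of $\HH$ onto $L^2(\RE)$.

\noindent{\rm 3.} The conjugacy $\tilde R$ can be chosen to be a $C^1$ diffeomorphism if and only if \eqref{P} holds and $q$ is cyclic and nondegenerate. In that case $R^\pm$ are $C^\infty$ diffeomorphisms.
\end{theorem}

The proof of part 1 uses the following result of infinite-dimensional topology. Let $R:\Sigma\to\Sigma_0$ be a continuous proper surjection between separable metrizable manifolds modelled on $\ell^2$, with fibres of trivial shape. Then $R$ is a fine homotopy equivalence \cite{H}, and hence a near-homeomorphism \cite{F}: for every open cover of $\Sigma_0$ there is a homeomorphism $\tilde R:\Sigma\to\Sigma_0$ such that $R\Psi$ and $\tilde R\Psi$ always lie in a common member of the cover. A nested intersection of compact contractible sets has trivial shape.

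\begin{proof}
We may assume $q=0$ and $E(q)=0$.

1. \emph{Necessity.} Bound states have precompact orbits, and the only precompact orbit of $T^t$ is $\{0\}$. So $q$ is the only bound state, and $\tilde Rq=0$. Suppose that $\theta>0$. Since $K\ge0$, formula \eqref{poly} shows that $p(-\lambda)$ is positive for small $\lambda>0$ and negative for large $\lambda$. Thus $\Lambda$ has a positive eigenvalue, and $F$ has a nonconstant orbit tending to $q$ at $-\infty$. With $f=0$, this orbit defines a state $\Psi\ne q$ such that $U^t\Psi\to q$ in $\HH$ as $t\to-\infty$. This is impossible, because $T^t$ is isometric.

\emph{Sufficiency.} Under \eqref{P}, Lemma \ref{limit} gives $\WW_q^\pm=\HH$, and the energy identity is \eqref{isom}. The map $R=R^-$ is continuous by Lemma \ref{top} and onto by Theorem \ref{fibres}. If $R\Psi_j$ converges, the curves $z_j$ are uniformly bounded. A subsequence converges locally uniformly to a bounded solution, so $\Psi_j$ has a convergent subsequence by Lemmas \ref{limit} and \ref{top}. Thus $R$ is proper. Its fibres are homeomorphic to the sets \eqref{nested} with $c=0$. Each $Q_t$ is contracted to $q$ by the flow of $-\nabla E$, since $q$ is the only critical point. Hence the fibres have trivial shape.

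For $\psi\in L^2(\RE)\setminus\{0\}$ define $\nu(\psi)\in\RE$ by
$$
\int\arctan(x-\nu)\,\psi(x)^2\,dx=0\,.
$$
This function is continuous, and $\nu(T^t\psi)=\nu(\psi)+t$. Put $\Sigma_0=\{\nu=0\}$ and $\Sigma=R^{-1}\Sigma_0$. The two flows give homeomorphisms
$$
\RE\times\Sigma_0\to L^2(\RE)\setminus\{0\}\,,\qquad\RE\times\Sigma\to\HH\setminus\{q\}\,.
$$

We check that $\Sigma$ is an $\ell^2$-manifold. Every orbit other than $q$ contains a state $\Psi_0$ with $f_0|_{\RE_+}\ne0$. Choose $\chi\in C_c^\infty(0,\infty)$ with $\int f_0\chi'\ne0$, and consider the continuous linear functional $\alpha(\Psi)=\int f\chi$ on $\HH$. The derivative
$$
\frac d{dt}\alpha(U^t\Psi)=-\int f(t+x)\chi'(x)\,dx
$$
is jointly continuous and does not vanish at $(0,\Psi_0)$. So, in the coordinates $\RE\times\Sigma$, the hyperplane $\{\alpha=\alpha(\Psi_0)\}$ is near $\Psi_0$ the graph of a continuous function on an open subset of $\Sigma$. This provides charts for $\Sigma$. The same argument applies to $\Sigma_0$.

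Let $0<\ep<1$. The result quoted above gives a homeomorphism $\tilde R:\Sigma\to\Sigma_0$ with
$$
\|\tilde R\Psi-R\Psi\|_2\le\ep\min(1,\|R\Psi\|_2)\,.
$$
Extend it by $\tilde RU^t\Psi=T^t\tilde R\Psi$ and $\tilde Rq=0$. The inequality then holds on all of $\HH$, so $\|\tilde R\Psi\|_2^2$ is comparable to $H(\Psi)$. Since $H(\Psi)\to0$ if and only if $\Psi\to q$, the map $\tilde R$ and its inverse are also continuous at the origin.

\smallskip
2. The degree at $y_q$ is $1$ and $\WW_q^\pm=\HH$, so this is Theorem \ref{local} with $\iota=0$.

\smallskip
3. Let $\tilde R$ be a $C^1$ diffeomorphism. Then \eqref{P} holds by part 1, and $D\tilde R(q)$ conjugates the linearized flow to $T^t$. The linearized flow therefore has no nonzero periodic or constant solution. If $q$ were degenerate or not cyclic, there would be $e\ne0$ with $Ke=\omega^2e$ and either $\omega=0$ or $\langle w,e\rangle=0$. Then $y=e\cos\omega t$, $\phi=\langle w,e\rangle$ would be such a solution.

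Conversely, assume the three conditions. By part 2, $R^\pm$ are homeomorphisms, and $\Lambda$ is stable because $\iota=0$. By Lemma \ref{obs}, every trajectory $z$ belongs to $H^1(\RE)$. The map $z\mapsto\dot z-F(z)$ is smooth from $H^1(\RE_\pm)$ to $L^2(\RE_\pm)$, with derivative $\partial_t-DF(z(t))$. Since $DF(z(t))\to\Lambda$ at $\pm\infty$, the corresponding propagator is bounded by $Ce^{-c(t-\tau)}$ for $t\ge\tau$. The derivative is thus an isomorphism $H^1(\RE_-)\to L^2(\RE_-)$. Together with evaluation at $0$, it is also an isomorphism $H^1(\RE_+)\to L^2(\RE_+)\times\RE^d$.

By the implicit function theorem and uniqueness, $z|_{\RE_-}$ depends smoothly on $f|_{\RE_-}$, and $z|_{\RE_+}$ depends smoothly on $(z(0),f|_{\RE_+})$. As $\sigma g=\langle b,\nabla E(z)\rangle-f$, the maps $(R^-)^{-1}$ and $R^+$ are smooth. By time reversal, so are $(R^+)^{-1}$ and $R^-$.
\end{proof}

\begin{remark}
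In part 2, the scattering operator $S=R^+(R^-)^{-1}$ is a norm-preserving homeomorphism of $L^2(\RE)$ which commutes with translations. In part 3, $DS(0)$ is the scattering operator of the linearized model, namely the Fourier multiplier $-p(-i\omega)/p(i\omega)$ of \cite{BNP}. By Examples \ref{noncyclic} and \ref{flat}, neither hypothesis on $q$ can be removed from part 2.

Cyclicity is also needed for the ``only if'' in Theorem \ref{local}. For $V=y_1^2+y_2^3+y_2^4$ and $w=(1,0)$ the origin has degree zero, but every wave is attained there with $y_2\equiv0$.
\end{remark}

With several wells, the scattering data must include the limiting equilibrium. The hypotheses on $V$ in the next theorem hold for the analytic chains of Example \ref{chain} and for the generic potentials of Example \ref{generic}.

\begin{theorem}\label{wells}
Let $\theta\le0$, and suppose that every bound state is a cyclic equilibrium of finite type. Let $\mathcal M$ be the set of equilibria at local minima of $V$. Then $\HH=\bigsqcup_q\WW_q^\pm$, and the sets $\mathcal O^\pm=\bigcup_{q\in\mathcal M}\WW_q^\pm$ are open and dense. The scattering operator
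$$
S:(q_-,R^-\Psi)\mapsto(q_+,R^+\Psi)\,,\qquad\Psi\in\WW^-_{q_-}\cap\WW^+_{q_+}\,,\quad q_\pm\in\mathcal M\,,
$$
is a homeomorphism between open dense subsets of $\mathcal M\times L^2(\RE)$. It commutes with translations and preserves $(q,\psi)\mapsto E(q)+\|\psi\|_2^2$.
\end{theorem}

\begin{proof}
The equilibria are isolated, so there are finitely many below each energy. Lemma \ref{limit} gives the decomposition of $\HH$.

For $q\in\mathcal M$, take a small closed ball $N$ around $q$ which contains no other equilibrium and has $E>E(q)$ on its boundary. By \eqref{balance}, $\Psi\in\WW_q^+$ if and only if, for some $t\ge0$,
$$
z(t)\in\operatorname{int}N\,,\qquad E(z(t))+\int_t^\infty f^2<\min_{\partial N}E\,.
$$
Hence $\WW_q^+$ is open.

Given a nonempty open subset of $\HH$, choose in it a state $\Psi\in\WW_q^+$ with the least possible value of $E(q)$. Suppose that $q\notin\mathcal M$. Since $b$ is cyclic for $\Lambda$, the linearized equation is controllable, and $(z(0),f)\mapsto(z(0),z(1))$ is a submersion at $(q,0)$. So for large $t$ we can replace $f$ on $[t,t+1]$ by an arbitrarily small function which steers $z(t)$ to a point with $E<E(q)$. Set $f=0$ afterwards. The new state lies in the given open set and tends to an equilibrium of lower energy, a contradiction. Thus $\mathcal O^+$ is dense.

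By Theorem \ref{local}, $\Psi\mapsto(q_\pm,R^\pm\Psi)$ is a homeomorphism of $\mathcal O^\pm$ onto $\mathcal M\times L^2(\RE)$. We restrict both maps to $\mathcal O^-\cap\mathcal O^+$ and use \eqref{isom}.
\end{proof}

\section{The Lax-Phillips semigroup}

We end with the nonlinear form of the semigroup computed in \cite{BNP}. Assume the hypotheses of part 2 of Theorem \ref{main}, and put $q=0$. Let
$$
\HH^-=\{(0,0,f)\}\,,\qquad\KK=\{(0,z,0)\}\,,\qquad\HH^+=\{(g,0,0)\}\,.
$$
Let $P$ be the orthogonal projection onto $\KK$, and let $Z^t=PU^t|_\KK$ for $t\ge0$.

\begin{theorem}
One has $R^\pm\HH^\pm=L^2(\RE_\pm)$ and
$$
R^+\KK=L^2(\RE_-)\cap S\big(L^2(\RE_+)\big)\,,\qquad R^+Z^t=1_{\RE_-}T^tR^+\quad\text{on }\KK\,.
$$
The set $R^+\KK$ is homeomorphic to $\RE^{\deg p}$. The maps $Z^t$ form the semigroup generated by the vector field $F$; they do not increase the energy, and $Z^tz\to0$ for every $z$. Moreover $DZ^t(0)=e^{-tB}$, where the eigenvalues of $B$ are the roots of $p$ with their multiplicities.
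\end{theorem}

\begin{proof}
A state in $\HH^-$ has $z(t)=0$ and $f(t)=0$ for $t<0$, while $f|_{\RE_+}$ is arbitrary. Thus $R^-\HH^-=L^2(\RE_-)$, and similarly for $\HH^+$.

A state lies in $\KK$ exactly when $g$ vanishes on $\RE_-$ and $f$ vanishes on $\RE_+$. This means that $R^+\Psi\in L^2(\RE_-)$ and $R^-\Psi\in L^2(\RE_+)$, which describes $R^+\KK$. This set is homeomorphic to $\KK=\RE^d$ by Theorem \ref{main}.

For a state in $\KK$ we have $\dot z=F(z)$ for $t\ge0$, and $P$ deletes from the outgoing wave the part emitted before time $t$. This identifies $Z^t$ and gives the formula for $R^+Z^t$. The remaining assertions follow from \eqref{balance}, Lemma \ref{limit} and \eqref{poly}, with $B=-\Lambda$.
\end{proof}

\end{document}
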